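\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Explicit configurations on generalized Kummer surfaces]{Explicit configurations for all Kummer structures on generalized Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective generalized Kummer surface of order $3$, with its $9\bA_2$-configuration of $18$ rational curves. We prove that every Kummer structure on $X$ is obtained by keeping $16$ of these curves and replacing one pair, and that the number $16$ is optimal. There is no hypothesis on the degree or on the Picard number. For Picard number $19$ we give the classes of the two new curves, once for each structure, in terms of the least solutions of a norm equation over the Eisenstein integers. We also determine exactly when the construction of Roulleau and Sarti, which replaces one curve, gives a configuration, and when it gives a new structure.
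\end{abstract}

\maketitle

\section{Introduction}

Shioda asked whether a complex abelian surface can be recovered from its Kummer surface. In general it cannot, as Gritsenko and Hulek showed \cite{GH}. Hosono, Lian, Oguiso and Yau \cite{HLOY} related the different Kummer structures on a K3 surface to Fourier--Mukai partners. Roulleau and Sarti \cite{RS1,RS2} exhibited some of these structures as explicit sets of $16$ disjoint $(-2)$-curves.

This paper concerns quotients of order $3$. Let $G$ be a symplectic automorphism group of order $3$ of an abelian surface $A$. The minimal resolution $X=\Km_3(A,G)$ of $A/G$ is a K3 surface of Picard number $19$ or $20$, called a \emph{generalized Kummer surface}. Its exceptional curves
\[
\cC=\{A_1,B_1,\dots,A_9,B_9\}
\]
are nine disjoint pairs of $(-2)$-curves with $A_jB_j=1$. We call such a set a \emph{$9\bA_2$-configuration}, or simply a \emph{configuration}. By Barth \cite{Ba1}, every configuration on a projective K3 surface arises in this way. The isomorphism classes of pairs $(A,G)$ giving $X$ are the \emph{Kummer structures} on $X$. They correspond bijectively to the equivalence classes of configurations, two configurations being \emph{equivalent} if an automorphism of $X$ sends one to the other \cite[Section 2.2]{KRS}.

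Let $S$ be the orthogonal complement of $\cC$ in $\NS(X)$. A \emph{polarization} of $\cC$ is a primitive class $h\in S$ in the positive cone. One has $h^2\equiv0$ or $2\pmod 6$ \cite{Ba2}. For Picard number $19$ there is a single polarization, denoted by $L$. Let $E=\ZZ[\omega]$, where $\omega=e^{2\pi i/3}$, and let $\theta=1+2\omega=\sqrt{-3}$. We write
\[
h^2=2n|\delta|^2,\qquad
\delta=\begin{cases}1&\text{if }h^2\equiv2\pmod 6,\\ \theta&\text{if }h^2\equiv0\pmod6.\end{cases}
\]

The closest earlier result is the main theorem of Roulleau and Sarti \cite{RS3}, for Picard number $19$. Suppose that $D=12n/|\delta|^2$ is not a square, let $(x_0,y_0)$ be the fundamental solution of $x^2-Dy^2=1$, and put
\begin{equation}\label{eq:RS}
B_1^*=\frac{3y_0}{|\delta|^2}L-\frac{x_0+1}{2}A_1-x_0B_1 .
\end{equation}
They prove that $B_1^*$ is a $(-2)$-curve if $18\nmid L^2$ or $3\mid y_0$. Replacing $B_1$ by $B_1^*$ then gives a configuration $\cC^*$. They show that $\cC^*$ is not equivalent to $\cC$ if $18\nmid L^2$ and $x_0\not\equiv\pm1\pmod{2n}$. This produces a second structure for some values of $L^2$. Roulleau \cite{Ro} has studied the number of structures through quaternion orders and shown that it is unbounded, by a method which does not give the curves. Our aim is to construct all the structures, on every $X$.

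We identify $aA_1+bB_1$ with $a+b\omega\in E$. The intersection form becomes $z\cdot z'=-\Tr(z\bar z')$, where $\Tr z=z+\bar z$. In place of the Pell--Fermat equation we use
\begin{equation}\label{eq:norm}
r|\alpha|^2-s|\beta|^2=1,\qquad \alpha,\beta\in E,
\end{equation}
where $n=rs$ is a factorization into coprime positive integers. To a solution we attach the integer $x=r|\alpha|^2+s|\beta|^2$ and the classes
\begin{equation}\label{eq:Phi}
\begin{aligned}
h'&=xh-2n\,\delta\alpha\beta,\\
\Phi(z)&=\Tr\Big(\frac{\alpha\bar\beta z}{\delta}\Big)h-r\alpha^2z-s\frac{\delta}{\bar\delta}\beta^2\bar z\qquad(z\in E).
\end{aligned}
\end{equation}
When $18\mid h^2$, there is a unique sign $\eta$ such that some class
\[
h+\eta(A_1-B_1)\pm(A_i-B_i)\pm(A_j-B_j),\qquad 1<i<j,
\]
is divisible by $3$ (Lemma \ref{lem:short}). Otherwise we put $\eta=0$. A solution is \emph{admissible} if $\eta x\alpha\beta\not\equiv1\pmod\theta$. This can always be achieved by changing the sign of $\beta$. Our main results are the following two theorems.

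\begin{thm}\label{thm:main}
Let $X$ be a projective K3 surface with a configuration $\cC$. Every configuration on $X$ is equivalent to one of the form
\[
\{A_1',B_1',A_2,B_2,\dots,A_9,B_9\}.
\]
One can take $A_1',B_1'$ to generate $w\Phi(E)$, for some polarization $h$ of $\cC$ and some admissible solution of \eqref{eq:norm}. Here $w$ is the product of reflections, described in Section \ref{ss:sixteen}, which makes $h'$ nef.
\end{thm}

For Picard number $19$ the reflections can be avoided. Call a solution \emph{fundamental} for the unordered pair $\{r,s\}$ if it is admissible, if $h'A_1\geq0$ and $h'B_1\ge0$, and if $x$ is least among all solutions for the two orderings of the pair.

\begin{thm}\label{thm:list}
Suppose that $X$ has Picard number $19$. Every unordered pair $\{r,s\}$ of coprime positive integers with $rs=n$ has a fundamental solution. Choose one. Of the three effective classes among the $\Phi(\varepsilon)$, $\varepsilon^6=1$, one is the sum of the other two, and these two are irreducible $(-2)$-curves. Together with $A_2,B_2,\dots,A_9,B_9$ they form a configuration $\cC_{\{r,s\}}$.

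Every configuration on $X$ is equivalent to exactly one of the $\cC_{\{r,s\}}$.
\end{thm}

The list has $2^{\nu-1}$ members if $n$ has $\nu\geq1$ distinct prime factors. The effective $\Phi(\varepsilon)$ are those which have a positive coefficient on $L$ or belong to $\{A_1,B_1,A_1+B_1\}$.

The third theorem says exactly what can be done by replacing one curve.

\begin{thm}\label{thm:one}
Suppose that $X$ has Picard number $19$. If $D$ is a square, no configuration other than $\cC$ contains $17$ curves of $\cC$. Suppose that $D$ is not a square.
\begin{enumerate}
\item[(a)] The only class which can replace $B_1$ in $\cC$ is $B_1^*$. It fails to be a $(-2)$-curve if and only if $18\mid L^2$, $3\nmid y_0$, and at least one of the following holds: $\eta x_0y_0\equiv1\pmod3$, or the fundamental solution of $u^2-nv^2=1$ has $v$ odd.
\item[(b)] When $B_1^*$ is a curve, $\cC^*$ is equivalent to $\cC$ if and only if $x_0\equiv\pm1\pmod{2n}$.
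\item[(c)] The configurations obtained from $\cC$ by repeatedly replacing one curve represent at most two Kummer structures, and only one if $x_0\equiv\pm1\pmod{2n}$.
\end{enumerate}
\end{thm}

For $L^2=56$ there are two structures and $x_0=55$. Hence the $16$ common curves of Theorem \ref{thm:main} cannot be increased to $17$. Part (b) was checked by computer in \cite{RS3} for $L^2<200$ with $18\nmid L^2$. That paper also expects that the hypothesis ``$18\nmid L^2$ or $3\mid y_0$'' can be removed. Part (a) shows that for infinitely many degrees it cannot, even after exchanging $A_1$ and $B_1$.

Several of our tools are borrowed. Gluing along discriminant groups and then applying the Torelli theorem is Nikulin's method \cite{Ni}, and the congruence obstruction to equivalence comes from \cite{RS3}. Formula \eqref{eq:Phi} is the classical action of $\mathrm{SU}(1,1)$ on a ternary quadratic space, written for elements of Atkin--Lehner type. The elements $w_\Gamma$ of Section \ref{ss:sixteen} are of the kind used by Howlett \cite{Ho} for normalizers of parabolic subgroups.

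Section 2 gives a criterion for equivalence and describes the walls met by the orthogonal complement of $16$ curves. Theorems \ref{thm:main} and \ref{thm:list} are proved in Section 3, and Theorem \ref{thm:one} in Section 4. Section 5 contains examples.

\section{The lattices of a configuration}

We write $\Lambda=H^2(X,\ZZ)$, and $T$ for the transcendental lattice. A \emph{root} is a class of square $-2$ in $\NS(X)$. For a lattice $F$ we put $F_p=F\otimes\ZZ_p$, and similarly for $F_\QQ$ and $F_\RR$. The Torelli theorem and the standard facts on nef classes and discriminant forms can be found in \cite{Hu}.

\subsection{The lattice generated by the curves}

Let $R_j=\ZZ A_j+\ZZ B_j$. Let $K$ be the primitive closure of $\bigoplus R_j$ in $\Lambda$ and let $P=K^\perp$, so that $S=P\cap\NS(X)$. For another configuration $\cC'$ we write $K',P',S'$. By \cite[Section 1.3]{Ba2}, $P$ has Gram matrix
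\begin{equation}\label{eq:P}
\begin{pmatrix}0&3\\3&0\end{pmatrix}\oplus\begin{pmatrix}6&3\\3&2\end{pmatrix}.
\end{equation}
Thus $P$ has signature $(3,1)$, contains $3P^\vee$, and has no vector of square $-2$. Its form has rank one modulo $3$, so a vector of $P$ lies in $3P^\vee$ if and only if its square is divisible by $3$.

We identify $R_j^\vee/R_j$ with $\FF_3$ by the generator $\frac13(A_j-B_j)$. Each non-zero class contains three vectors of square $-\frac23$. They have sum $0$ and pairwise products $\frac13$. All other non-zero vectors of $R_j^\vee$ have square at most $-2$.

The projections of a vector of $\Lambda$ or $K^\vee$ to the groups $R_j^\vee/R_j$ form its \emph{word}, a function $\{1,\dots,9\}\to\FF_3$. The \emph{weight} of a word is the size of its support. Bertin's description of $K$ (\cite{Be}, see \cite[Section 2.1]{RS3}) says the following. For a suitable ordering of each pair, the indices can be identified with the points of $\FF_3^2$ so that \emph{the words of $K$ are the affine functions}. We take the index $1$ as origin. Since we can translate the indices and reverse all pairs at once, any curve of $\cC$ can be taken as $A_1$.

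The words of $K^\vee$ are the functions orthogonal to all affine functions, that is, the polynomials of degree at most $2$. Affine functions take arbitrary values on two points, and on three non-collinear points. Hence a non-zero word of $K^\vee$ has weight at least $3$. Those of weight $3$ are supported on a line and constant on it, so they are the functions $\pm(1-\lambda^2)$ with $\lambda$ affine and non-constant. In particular, non-zero vectors of $K^\vee$ have square at most $-2$.

The group $K^\vee/K$ is the space of quadratic forms on $\FF_3^2$, and its discriminant form is $-\frac23$ times the weight, modulo $2$. A non-zero quadratic form has weight $6$, $4$ or $8$, according as it has rank one, is hyperbolic or is anisotropic. The non-zero isotropic classes are therefore the $\pm\lambda^2$ with $\lambda$ linear.

\begin{lem}\label{lem:sym}
Every isometry of $K^\vee/K$ is induced by an isometry of $K$ which permutes the $18$ curves.
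\end{lem}

\begin{proof}
The group $\{\pm1\}\times\mathrm{GL}_2(\FF_3)$, of order $96$, permutes the curves and preserves $K$; the first factor reverses all pairs. If $(c,g)$ acts trivially on quadratic forms, then $c(\lambda\circ g)^2=\lambda^2$ for every linear $\lambda$, so $c=1$ and $g=\pm1$. The image thus has order $48$. This is the order of the orthogonal group of a non-degenerate ternary form over $\FF_3$.
\end{proof}

\begin{lem}\label{lem:nef}
Every class of $S_\RR$ in the positive cone is nef, and the roots orthogonal to it are those of $R_1,\dots,R_9$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a root orthogonal to such a class, and write $\Gamma=\Gamma_S+\Gamma_K$ with $\Gamma_S\in S_\QQ$ and $\Gamma_K\in K^\vee$. Since $P$ contains no root, $\Gamma_K\ne0$, so $\Gamma_S^2\geq0$. The Hodge index theorem gives $\Gamma_S=0$. Then $\Gamma\in K$, and its word is affine of weight at most $3$, hence zero. So $\Gamma$ lies in some $R_j$.

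The projection of an ample class to $S_\QQ$ is obtained by adding a positive combination of the curves of $\cC$. It is therefore positive on every $(-2)$-curve outside $\cC$. By connectedness, the same holds on the whole positive cone of $S_\RR$.
\end{proof}

\subsection{Equivalence of configurations}

\begin{prop}\label{prop:torelli}
Two configurations $\cC,\cC'$ are equivalent if and only if some isometry $\varphi:P\to P'$ restricts to a Hodge isometry of $T$.
\end{prop}

\begin{proof}
The condition is clearly necessary. Conversely, let $h$ be a polarization of $\cC$. Replacing $\varphi$ by $-\varphi$ if necessary, we assume that $\varphi(h)$ is in the positive cone. Since $\Lambda$ is unimodular, $\varphi$ determines an isometry $K^\vee/K\to K'^\vee/K'$. By Lemma \ref{lem:sym}, it is induced by an isometry $K\to K'$ sending $\cC$ to $\cC'$. The two maps glue to a Hodge isometry $g$ of $\Lambda$. By Lemma \ref{lem:nef}, for large $m$ both $mh-\sum_{C\in\cC}C$ and its image $m\varphi(h)-\sum_{C\in\cC'}C$ are ample. By the Torelli theorem, $g$ comes from an automorphism.
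\end{proof}

We shall use Witt's theorem over $\ZZ_p$ in the form due to Kneser \cite[\S4]{Kn}. \emph{Let $V$ be an even $\ZZ_p$-lattice and let $F,F'$ be submodules such that the maps $V\to\Hom(F,\ZZ_p)$ and $V\to\Hom(F',\ZZ_p)$ given by the form are onto. Then every isometry $F\to F'$ extends to an isometry of $V$.} This applies in particular to primitive submodules of a unimodular $V$.

\begin{lem}\label{lem:local}
For every prime $p$, an isometry $\varphi$ between primitive sublattices $F\subset P$ and $F'\subset P'$ extends to an isometry $P_p\to P'_p$.
\end{lem}

\begin{proof}
By \eqref{eq:P} we may identify $P'$ with $P$. For $p\ne3$ the lattice $P_p$ is unimodular and Witt's theorem applies. Let $p=3$.

Suppose that $F$ contains a vector $e$ with $3\nmid e^2$. Applying Witt's theorem to $\ZZ_3e$, we may assume that $\varphi(e)=e$. The form has rank one modulo $3$ and determinant $-27$, so $P_3=\ZZ_3e\oplus V(3)$ with $V$ unimodular. We conclude by applying Witt's theorem in $V$ to $F_3\cap e^\perp$ and $F'_3\cap e^\perp$.

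Otherwise $F$ and $F'$ lie in $3P^\vee$. Let $V$ be $3P_3^\vee$ with its form divided by $3$; this form is integral. Since $F$ is primitive in $P$, the map $P^\vee\to\Hom(F,\ZZ)$ is onto. This says that $V\to\Hom(F_3,\ZZ_3)$ is onto, and the same holds for $F'$. So $\varphi$ extends to an isometry of $V$, which preserves $P_3^\vee$ and hence $P_3$.
\end{proof}

\subsection{Polarizations}\label{ss:pol}

Let $h$ be a polarization of $\cC$ and let $T_h\supset T$ be its orthogonal complement in $P$. By the remarks following \eqref{eq:P}, we have $h\cdot P=|\delta|^2\ZZ$. The projection of $P$ to $\QQ h$ is therefore generated by $h/2n$, and
\[
P=T_h+\ZZ\Big(\frac h{2n}+\tau\Big)
\]
for some $\tau\in T_h\otimes\QQ$. As $h$ is primitive, $\tau$ has order exactly $2n$ modulo $T_h$.

Let $\Xi_n$ be the set of residues $x$ modulo $2n$ with $x^2\equiv1\pmod{4n}$. It is in bijection with the ordered coprime factorizations $n=rs$, through
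\begin{equation}\label{eq:xrs}
x\equiv-1\pmod{2r},\qquad x\equiv1\pmod{2s}.
\end{equation}
Changing the sign of $x$ exchanges $r$ and $s$. For $x\in\Xi_n$ put
\[
P^{(x)}=T_h+\ZZ\Big(\frac h{2n}+x\tau\Big)\subset P_\QQ .
\]
These lattices are pairwise distinct, and each contains $T_h\oplus\ZZ h$ with index $2n$. The reflection in $h$ fixes $T$ and sends $P^{(x)}$ to $P^{(-x)}$.

\begin{lem}\label{lem:twist}
Let $\cC'$ be a configuration, $\varphi:T_h\to P'$ a primitive isometric embedding, and $k$ a generator of the orthogonal complement of its image. Then $k^2=h^2$, and there is $x\in\Xi_n$ such that the extension of $\varphi$ by $h\mapsto k$ maps $P^{(x)}$ onto $P'$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}, $\varphi$ extends to isometries $P_p\to P'_p$. They send $h$ to $u_pk$ with $u_p\in\ZZ_p^\times$. The rational number $h^2/k^2$ is a unit at every prime, and it is positive by the signatures. So it equals $1$, and $u_p=\pm1$. Thus $P_p'$ is generated by $\varphi(T_h)$ and $k/2n+u_p\varphi(\tau)$. Take $x\equiv u_p\pmod{2n\ZZ_p}$ for all $p\mid 2n$.
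\end{proof}

\begin{cor}\label{cor:inv}
Suppose that $X$ has Picard number $19$. The polarization $L'$ of any configuration $\cC'$ satisfies $L'^2=L^2$ and
\[
L'\equiv x(\cC')\,L\pmod{2n\NS(X)}
\]
for a unique $x(\cC')\in\Xi_n$. Two configurations $\cC',\cC''$ are equivalent if and only if $x(\cC')=\pm x(\cC'')$.
\end{cor}

\begin{proof}
Here $T_L=T$, and Lemma \ref{lem:twist} gives $P'=T+\ZZ(L'/2n+x\tau)$. Subtracting $x(L/2n+\tau)$ from the last generator, we find $(L'-xL)/2n\in\Lambda$. The residue $x$ is unique because $L$ is primitive. As $T$ has odd rank, its only Hodge isometries are $\pm1$. The isometries of $P_\QQ$ equal to $\pm1$ on $T$ send $P^{(x)}$ to $P^{(\pm x)}$, and both signs occur. Proposition \ref{prop:torelli} concludes the proof.
\end{proof}

\subsection{The orthogonal complement of sixteen curves}\label{ss:sixteen}

A vector of $\Lambda$ orthogonal to $A_2,B_2,\dots,A_9,B_9$ has a word of weight at most $1$, hence zero. So the orthogonal complement of these curves is $P\oplus R_1$ in $\Lambda$, and
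\[
M=S\oplus R_1
\]
in $\NS(X)$. We write $\Gamma_M$ for the projection of a class $\Gamma$ to $M_\QQ$. A vector of $M_\QQ$ is \emph{short} if it is the projection of a root of the form
\[
\Gamma=\Gamma_M+\gamma_i+\gamma_j,\qquad 1<i<j,
\]
where $\gamma_i\in R_i^\vee$ and $\gamma_j\in R_j^\vee$ have square $-\frac23$. A short vector has square $-\frac23$, and its triple lies in $M$.

Under the identification $R_1=E$ we have $R_1^\vee=\frac\theta3E$. The class of $\theta\zeta/3$ in $\FF_3$ is $\zeta$ modulo $\theta$.

\begin{lem}\label{lem:short}
Let $h$ be a polarization. The sign $\eta$ of the introduction is well defined. The short vectors in $\QQ h\oplus E_\QQ$ are the vectors $\frac13(mh+\theta\zeta)$ of square $-\frac23$ with $m\in\ZZ$, $\zeta\in E$ and $\eta m\zeta\equiv1\pmod\theta$.
\end{lem}

\begin{proof}
Consider a class $ah+\theta\zeta/3+\gamma_i+\gamma_j$ in $\Lambda$, with $\gamma_i,\gamma_j$ as above. Its word is non-zero, so it has weight exactly $3$ and is not affine. Hence $a\notin\ZZ$. As $ah\in P^\vee$, we get $a=m/3$ with $3\nmid m$. The component in $K^\vee$ has even square, so $m^2h^2/9$ is an even integer and $18\mid h^2$.

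Suppose now that $18\mid h^2$. Then $h/3\in P^\vee$ is glued to a non-zero isotropic class of $K^\vee/K$. Write this class as $-\eta\lambda^2$, with $\lambda$ linear and $\eta=\pm1$. The words of the classes of $\Lambda$ with component $mh/3$ in $P^\vee$ are the sums of $-m\eta\lambda^2$ and an affine function. For $3\nmid m$, exactly one of them has weight $3$ and is non-zero at the origin, namely $m\eta(1-\lambda^2)$. So a class of the above form exists if and only if $\zeta\equiv m\eta\pmod\theta$. This proves both assertions.
\end{proof}

\begin{lem}\label{lem:wall}
Let $\Gamma$ be a root with $\Gamma_M^2<0$. Then either $\Gamma\in M$ or $\Gamma_M$ is short. In both cases there is a product $w_\Gamma$ of reflections in roots which preserves $M$ and acts on it as the reflection in $\Gamma_M$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_M+\sum_{j\ge2}\gamma_j$ with $\gamma_j\in R_j^\vee$. Since $\sum\gamma_j^2>-2$, at most two $\gamma_j$ are non-zero, and these have square $-\frac23$. If exactly one were non-zero, the word of $\Gamma$ would have weight $1$ or $2$. This proves the first assertion.

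If $\Gamma\in M$, take the reflection in $\Gamma$. Otherwise let $\gamma_i^{(l)}$ and $\gamma_j^{(l)}$, $l=1,2,3$, be the vectors of square $-\frac23$ in the classes of $\gamma_i$ and $\gamma_j$. The three roots $\Gamma_M+\gamma_i^{(l)}+\gamma_j^{(l)}$ are pairwise orthogonal and have sum $3\Gamma_M$. The product of their reflections sends $v\in M$ to $v+3(v\Gamma)\Gamma_M$, as required.
\end{proof}

We can now make a class $v\in M$ of the positive cone nef without leaving $M$. Let $H$ be the projection of an ample class to $M_\QQ$. As in Lemma \ref{lem:nef}, it is positive on every $(-2)$-curve other than the sixteen. If $v$ is not nef, choose a $(-2)$-curve $\Gamma$ with $v\Gamma<0$. Then $H\Gamma>0$, so $\Gamma$ is orthogonal to a point of the segment $[H,v]$, and $\Gamma_M^2<0$. Replace $v$ by
\begin{equation}\label{eq:step}
w_\Gamma v=v+c\,(v\Gamma)\Gamma_M,\qquad c\in\{1,3\}.
\end{equation}
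This decreases $Hv$, a positive rational number with bounded denominator. So the process stops. We obtain a product $w$ of elements $w_\Gamma$ such that $wv$ is nef. It preserves $M$ and is the identity on $T$.

\section{Construction of all the Kummer structures}

\subsection{The norm equation and its configurations}

Fix a polarization $h$. The integer $x$ attached to a solution of \eqref{eq:norm} equals $2r|\alpha|^2-1=2s|\beta|^2+1$, so it satisfies \eqref{eq:xrs}.

\begin{lem}\label{lem:solve}
For every coprime factorization $n=rs$, equation \eqref{eq:norm} has a solution, after exchanging $r$ and $s$ if necessary. Any solution can be replaced by an admissible one with the same $x$ and with $h'A_1\ge0$, $h'B_1\ge0$.
\end{lem}

\begin{proof}
One of the two factors is prime to $3$, so we can order them so that $r\equiv1$ or $s\equiv-1\pmod3$. Then $r$ or $-s$ is the square of a unit of $\ZZ_3$, and the equation is solvable over $\ZZ_3$. For $p\ne3$, one of $r,s$ is a unit and every unit of $\ZZ_p$ is a norm from $E\otimes\ZZ_p$, so it is solvable over $\ZZ_p$. A non-degenerate indefinite integral form in four variables represents every non-zero integer that it represents over all $\ZZ_p$ \cite[Chapter 9, Theorem 1.5]{Ca}. This gives a solution.

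Changing the sign of $\beta$ if necessary, we make it admissible. The substitutions
\[
(\alpha,\beta)\mapsto(\omega\alpha,\beta),\qquad(\alpha,\beta)\mapsto(\bar\alpha,-\bar\beta\bar\delta/\delta)
\]
preserve $x$. They also preserve admissibility: either $\delta=1$ and $\eta=0$, or $\delta=\theta$ and they fix $\alpha\beta$ modulo $\theta$. They act on $\delta\alpha\beta$ by $z\mapsto\omega z$ and $z\mapsto-\bar z$, which generate the Weyl group of $R_1$. We can therefore achieve the two inequalities.
\end{proof}

\begin{prop}\label{prop:construct}
Let $(\alpha,\beta)$ be an admissible solution of \eqref{eq:norm}. Then $h'^2=h^2$, and $\Phi$ is an isometric embedding of $E$ into $M\cap h'^\perp$. Let $w$ make $h'$ nef, as in Section \ref{ss:sixteen}. The $(-2)$-curves orthogonal to $wh'$ form a configuration $\cC'$. It consists of $A_2,B_2,\dots,A_9,B_9$ and two curves generating $w\Phi(E)$, and
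\[
P'=w\Big(T_h+\ZZ\Big(\frac{h'}{2n}+x\tau\Big)\Big).
\]
In particular there is an isometry $P^{(x)}\to P'$ which is the identity on $T$.
\end{prop}

\begin{proof}
\textbf{Step 1: intersection numbers.} Write $\Phi(z)=\Tr(\xi)h-\psi$, where $\xi=\alpha\bar\beta z/\delta$ and $\psi\in E$. The trace is an integer, since $\Tr((a+b\omega)/\theta)=b$. Expanding, we find
\begin{align*}
|\psi|^2&=(r^2|\alpha|^4+s^2|\beta|^4)|z|^2+n|\delta|^2\Tr(\xi^2),\\
n|\delta|^2(\Tr\xi)^2&=2n|\alpha\beta|^2|z|^2+n|\delta|^2\Tr(\xi^2),\\
\Tr(\overline{\delta\alpha\beta}\,\psi)&=x|\delta|^2\Tr\xi .
\end{align*}
The first two lines and \eqref{eq:norm} give $\Phi(z)^2=-2|z|^2$. The third gives $h'\Phi(z)=0$. Finally $h'^2=(x^2-4n|\alpha\beta|^2)h^2=h^2$, and $h'$ is in the positive cone since $x>0$.

\textbf{Step 2: the orthogonal complement.} Put $Q=T_h+\ZZ(h'/2n+x\tau)$. It is contained in $P\oplus R_1$, because
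\[
\frac{h'}{2n}+x\tau=x\Big(\frac h{2n}+\tau\Big)-\delta\alpha\beta .
\]
It is orthogonal to $\Phi(E)$. It is isometric to $P^{(x)}$, so it has the same determinant as $P$. Comparing determinants, we get
\begin{equation}\label{eq:split}
P\oplus R_1=Q\oplus\Phi(E).
\end{equation}

\textbf{Step 3: the roots orthogonal to $h'$.} Let $\Gamma$ be such a root. If $\Gamma_M=0$, then $\Gamma$ lies in one of $R_2,\dots,R_9$ by Lemma \ref{lem:nef}. Otherwise $\Gamma_M^2<0$ and Lemma \ref{lem:wall} applies. Write $\Gamma_M=\sigma+\rho$, with $\sigma\in (T_h\cap S)_\QQ$ and $\rho\in\Phi(E)^\vee$. The lattice $T_h\cap S$ is zero or negative definite.

If $\Gamma\in M$, then \eqref{eq:split} gives $\sigma\in T_h$ and $\rho\in\Phi(E)$. Since $P$ contains no root, $\rho\ne0$. Hence $\sigma=0$ and $\Gamma\in\Phi(E)$.

Suppose that $\Gamma_M$ is short. If $\rho=0$, the word of $\Gamma$ has weight $2$, which is impossible. So $\rho^2\leq-\frac23$, which forces $\sigma=0$ and $\Gamma_M=\Phi(\varepsilon\theta/3)$ for a unit $\varepsilon$. By Lemma \ref{lem:short} we have $\eta\ne0$, so $\delta=\theta$. Formula \eqref{eq:Phi} gives $\Gamma_M=\frac13(mh+\theta\zeta)$ with
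\[
m=\Tr(\alpha\bar\beta\varepsilon),\qquad \zeta=-r\alpha^2\varepsilon-s\beta^2\bar\varepsilon .
\]
Conjugation is trivial modulo $\theta$, so $m\equiv-\alpha\beta\varepsilon$ and $\zeta\equiv-x\varepsilon$. Lemma \ref{lem:short} now gives $\eta x\alpha\beta\equiv1\pmod\theta$, contrary to admissibility.

\textbf{Step 4: the curves.} The roots orthogonal to $h'$ are thus those of $\Phi(E),R_2,\dots,R_9$. Since $w$ preserves $M$, it permutes the roots orthogonal to $M$, which are those of $R_2,\dots,R_9$. The $(-2)$-curves orthogonal to the big and nef class $wh'$ are a system of simple roots for the roots orthogonal to it. They therefore form a configuration of the stated shape. By \eqref{eq:split}, its orthogonal complement is $wQ$.
\end{proof}

\subsection{Case of Picard number $19$}

Here $h=L$. By the proof of Corollary \ref{cor:inv}, the configuration of Proposition \ref{prop:construct} has $x(\cC')\equiv x\pmod{2n}$. We need the following converse.

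\begin{lem}\label{lem:converse}
Let $\cC'$ be a configuration containing $A_2,B_2,\dots,A_9,B_9$, and let $(r,s)$ correspond to $x(\cC')$ by \eqref{eq:xrs}. The polarization $L'$ of $\cC'$ is the class $h'$ attached to a solution of \eqref{eq:norm} for $(r,s)$.
\end{lem}

\begin{proof}
The class $L'$ lies in the primitive sublattice $M=\ZZ L\oplus E$. By Corollary \ref{cor:inv}, $L'=xL-2n\kappa$, where $\kappa\in E$ and $x$ is a positive integer representing $x(\cC')$. Write $x+1=2ra$ and $x-1=2sb$, so that $ra-sb=1$. The equality $L'^2=L^2$ reads $|\kappa|^2=|\delta|^2ab$. Hence $\kappa=\delta\gamma$ with $\gamma\in E$ and $|\gamma|^2=ab$.

If $b=0$, take $(\alpha,\beta)=(1,0)$. Otherwise $a$ and $b$ are coprime positive integers, and unique factorization in $E$ gives $\gamma=\alpha\beta$ with $|\alpha|^2=a$ and $|\beta|^2=b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
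Fundamental solutions exist by Lemma \ref{lem:solve}. Take one, and let $w$ and $\cC'$ be given by Proposition \ref{prop:construct}.

Suppose that $h'$ is not nef. Since $L$ is nef, no step \eqref{eq:step} increases the intersection with $L$. The class $h'$ is non-negative on the curves of $\cC$, so the first step uses a curve $\Gamma\notin\cC$, and $L\Gamma>0$. Therefore $L\cdot wh'<xL^2$. By Lemma \ref{lem:converse}, the polarization $wh'$ of $\cC'$ comes from a solution for the same $(r,s)$ with a smaller $x$. This is a contradiction.

So $h'$ is nef and $w=1$. The two new curves are the simple roots among the effective roots of $\Phi(E)$, as stated. The invariants $x(\cC_{\{r,s\}})$ run once through $\Xi_n/\{\pm1\}$, and Corollary \ref{cor:inv} gives the last assertion.
\end{proof}

\begin{rem}
The proof does not use the count of \cite{Ro}, and for $18\mid L^2$ the results do not always agree. The preprint \cite{Ro} asserts that there are at least two structures whenever $L^2\equiv18\pmod{54}$. For $L^2=18$ we have $\Xi_3=\{\pm1\}$, and Corollary \ref{cor:inv} gives a single one.
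\end{rem}

\subsection{Case of Picard number $20$}

Now $T$ has rank $2$ and $S$ has signature $(1,1)$, so $\cC$ has infinitely many polarizations. We choose one adapted to the structure that we want to reach.

\begin{lem}\label{lem:twenty}
Let $\cC''$ be a configuration on $X$. There exist a polarization $h$ of $\cC$ and a primitive isometric embedding $T_h\to P''$ which is the identity on $T$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local} there are isometries $g_p:P_p\to P''_p$ equal to the identity on $T$. So $S_\QQ$ and $S''_\QQ$ are isometric over every $\QQ_p$, and also over $\RR$. By the Hasse--Minkowski theorem we may identify them. Then $P''$ is a lattice in $P_\QQ$, and $g_p\in O(S\otimes\QQ_p)$.

Consider the primes $p\mid2\det T$ with $\det g_p=1$. The group $SO(S_\QQ)$ is a rational curve, so it satisfies weak approximation. It therefore contains an element $g$ with $gP_p=g_pP_p$ for all these primes. Changing the identification by $g$, we may assume that $P''_p=P_p$ for them.

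If $p\nmid2\det T$, then $P_p=T_p\oplus S_p$ and $S_p$ has an orthogonal basis. Composing $g_p$ with a reflection of $S_p$ if necessary, we may assume that $\det g_p=-1$.

Consequently, for each of the finitely many primes with $P_p\ne P_p''$, the map $g_p$ is a reflection of the plane $S\otimes\QQ_p$. Let $\ell_p$ be its fixed line. Since $g_p$ fixes $T$ and $\ell_p$ pointwise, the equality
\begin{equation}\label{eq:line}
P_p\cap\big((T\otimes\QQ_p)\oplus\ell\big)=P''_p\cap\big((T\otimes\QQ_p)\oplus\ell\big)
\end{equation}
holds for $\ell=\ell_p$. It also holds for all lines $\ell$ near $\ell_p$. Indeed, the hyperplane for $\ell$ is the image of the one for $\ell_p$ under a linear map near the identity, and such a map preserves both lattices.

By weak approximation on the projective line, there is a negative line $\ell\subset S_\QQ$ near each of the $\ell_p$. Then \eqref{eq:line} holds at every prime, so $P$ and $P''$ have the same intersection with $T_\QQ\oplus\ell$. This intersection is primitive in both lattices. It equals $T_h$, where $h$ is the polarization orthogonal to $\ell$.
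\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cC''$ be a configuration. Take $h=L$ if the Picard number is $19$, and $h$ as in Lemma \ref{lem:twenty} if it is $20$. By Lemma \ref{lem:twist} there are $x''\in\Xi_n$ and an isometry $P^{(x'')}\to P''$ which is the identity on $T$. Lemma \ref{lem:solve} gives an admissible solution with $x\equiv\pm x''\pmod{2n}$. Let $\cC'$ be the configuration given by Proposition \ref{prop:construct}. We have isometries
\[
P'\simeq P^{(x)}\simeq P^{(x'')}\simeq P'',
\]
all equal to the identity on $T$. By Proposition \ref{prop:torelli}, $\cC''$ is equivalent to $\cC'$.
\end{proof}

For Picard number $20$ different polarizations can give the same structure, and we do not claim that $w$ can be taken to be the identity.

\section{Replacing one curve}

We prove Theorem \ref{thm:one}. The Picard number is $19$. The class $\theta=A_1+2B_1$ generates the orthogonal complement of $A_1$ in $R_1$; it satisfies $\theta\cdot\theta=-6$ and $\theta\cdot B_1=-3$. For an integral solution of $x^2-Dy^2=1$, put
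\[
L_{x,y}=xL-2ny\,\theta,\qquad B_{x,y}=\frac{3y}{|\delta|^2}L-\frac12(x\theta+A_1).
\]
Then $B_1^*=B_{x_0,y_0}$, and we write $L^*=L_{x_0,y_0}$. One computes
\begin{equation}\label{eq:LB}
L_{x,y}\cdot B_{x',y'}=6n(xy'-yx').
\end{equation}
As observed in \cite[Section 3.1]{RS3}, the $B_{x,y}$ are the roots $\Gamma\in M$ with $\Gamma A_1=1$. Indeed, $2\Gamma+A_1=2aL-x\theta$ for some integers $a,x$, and $\Gamma^2=-2$ reads $3(x^2-1)=4n|\delta|^2a^2$; moreover $3\nmid n$ if $\delta=1$. Recall also that $y/x$ is strictly increasing along the positive solutions of a Pell--Fermat equation.

\subsection{Uniqueness of the new curve}

Let $\cC'\neq\cC$ contain all curves of $\cC$ but $B_1$. Its polarization $L'$ lies in $M$ and is orthogonal to $A_1$. By Corollary \ref{cor:inv}, $L'=xL-2ny\theta$ for integers $x>0$ and $y$, and $L'^2=L^2$ gives $x^2-Dy^2=1$. Since $L'B_1\geq0$ and $L'\ne L$, we have $y>0$. So $D$ is not a square.

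The root $B_1^*$ is effective, because $LB_1^*>0$. Hence $L'B_1^*\ge0$, and \eqref{eq:LB} forces $(x,y)=(x_0,y_0)$. The new curve is some $B_{x',y'}$ with $y'>0$, and it is orthogonal to $L^*$. By \eqref{eq:LB} it is $B_1^*$.

\subsection{Irreducibility of $B_1^*$}

\begin{lem}\label{lem:obstruction}
The class $B_1^*$ fails to be a $(-2)$-curve if and only if there are positive integers $u,v$ with
\begin{equation}\label{eq:uv}
u^2-nv^2=1,\qquad \eta uv\equiv-1\pmod3,\qquad v/u\le 2y_0/x_0 .
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:short}, the short vectors orthogonal to $A_1$ are the $e=\frac13(vL-u\theta)$, where the integers $u,v$ satisfy the first two conditions. For these, $L^*e=2n(x_0v-2y_0u)$. So \eqref{eq:uv} has a positive solution if and only if there is a short vector $e$ with
\begin{equation}\label{eq:e}
eA_1=0,\qquad eL>0,\qquad eL^*\le0 .
\end{equation}

Suppose that such an $e=\Gamma_M$ exists. The root $\Gamma$ is effective. If $B_1^*$ were a curve, we could apply Lemma \ref{lem:nef} to $\cC^*$. Then $L^*$ would be nef, so $\Gamma L^*=0$, and $\Gamma$ would be an integral combination of curves of $\cC^*$. This would give $e\in M$, which is absurd since $e^2=-\frac23$.

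Suppose that no such $e$ exists. Let $\Gamma\notin\cC$ be a $(-2)$-curve with $\Gamma L^*\le0$. Since $\Gamma L>0$, both $\Gamma_M$ and $A_1$ are orthogonal to some point of the segment $[L,L^*]$. They therefore lie in a negative definite space. Lemma \ref{lem:wall} applies, and the Cauchy--Schwarz inequality gives $\Gamma A_1\in\{0,1\}$. There are four cases.
\begin{itemize}
\item If $\Gamma_M$ is short and $\Gamma A_1=0$, then $\Gamma_M$ satisfies \eqref{eq:e}. This is excluded.
\item If $\Gamma_M$ is short and $\Gamma A_1=1$, then $2\Gamma_M+A_1$ has square $-\frac23$. It is short, being the projection of the root $3\Gamma_M+A_1-\Gamma$, and it satisfies \eqref{eq:e}. This is excluded too.
\item If $\Gamma\in M$ and $\Gamma A_1=0$, then $\Gamma=aL-u\theta$ with $n|\delta|^2a^2-3u^2=-1$. This is impossible, since $n|\delta|^2\equiv0$ or $1\pmod3$.
\item If $\Gamma\in M$ and $\Gamma A_1=1$, then $\Gamma=B_{x,y}$ with $y>0$, and \eqref{eq:LB} gives $\Gamma=B_1^*$.
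\end{itemize}
Since $L^*B_1>0$, it follows that $L^*$ is nef, and that every $(-2)$-curve orthogonal to it is in $\cC\setminus\{B_1\}$ or has class $B_1^*$. An effective divisor of class $B_1^*$ is a sum of such curves. Not all of them are in $\cC$, because $LB_1^*>0$. Hence $B_1^*$ is a curve.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:one}]
(a) If $\eta=0$, then \eqref{eq:uv} has no solution. Suppose that $18\mid L^2$, so that $3\mid n$ and $D=4n$. Let $(u_1,v_1)$ and $(u_2,v_2)$ be the first two positive solutions of $u^2-nv^2=1$. Then
\[
u_1^2\equiv1,\qquad u_2v_2=2u_1v_1(u_1^2+nv_1^2)\equiv-u_1v_1\pmod 3 .
\]
If $v_1$ is even, then $(x_0,2y_0)=(u_1,v_1)$ is the only candidate in \eqref{eq:uv}. It is a solution if and only if $\eta x_0y_0\equiv1\pmod3$. If $v_1$ is odd, then $(x_0,2y_0)=(u_2,v_2)$ and $y_0=u_1v_1$. Both pairs are then candidates, and one of them is a solution if and only if $3\nmid y_0$.

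(b) The polarization of $\cC^*$ is $L^*\equiv x_0L\pmod{2n\NS(X)}$. Apply Corollary \ref{cor:inv}.

(c) The polarizations of all configurations have the same square, and any curve of a configuration can be labelled $B_1$. So each replacement multiplies the polarization by $x_0$ modulo $2n\NS(X)$. Since $x_0^2\equiv1\pmod{2n}$, the only invariants that can be reached are $1$ and $x_0$.
\end{proof}

\section{Examples}

In this section the Picard number is $19$. Every positive $L^2\equiv0,2\pmod6$ occurs \cite[Section 2.2]{Ba2}.

\subsection{Small degrees}

By Theorem \ref{thm:list}, there are thirty values $L^2<200$ with more than one Kummer structure. The main theorem of \cite{RS3} covers sixteen of them. For $L^2=36,72,108,180,198$, Theorem \ref{thm:one} shows that $\cC^*$ is a new structure for exactly one ordering of the pair $A_1,B_1$. For
\[
L^2=56,\ 60,\ 80,\ 90,\ 144,\ 152,\ 156,\ 170,\ 182,
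\]
two curves must be replaced to get a new structure.

The table gives some fundamental solutions and their curves. We write $(a;b,c)$ for $aL-bA_1-cB_1$. For $L^2=90$ the pair is ordered so that $\eta=1$.
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
L^2&(r,s)&\alpha&\beta&x&A_1'&B_1'\\ \hline
20&(2,5)&\theta&1&11&A_1&(3;6,11)\\
56&(7,4)&2-\omega&2\theta&97&(6;27,35)&(12;56,69)\\
60&(2,5)&1-\omega&1&11&(1;5,6)&(1;6,5)\\
90&(3,5)&1-2\omega&2&41&(2;15,11)&(4;29,24)\\
140&(5,14)&\theta&1&29&A_1&(3;15,29)\\
140&(7,10)&4+3\omega&3&181&(6;56,41)&(15;139,105)\\
140&(35,2)&\theta&6-2\omega&209&(6;41,56)&(18;120,169)\\
216&(4,9)&3+\omega&1-\omega&55&(1;7,12)&(4;32,47)\\ \hline
\end{array}
\]
The first row is the example studied in \cite{RS3}. For $L^2=140$, the configuration $\cC$ and the three rows represent the four Kummer structures. For $L^2=216$ we have $D=144$, so the Pell--Fermat equation has only trivial solutions.

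\subsection{Case $L^2=6(m^2-1)$ with $m\geq2$ and $3\nmid m$}

Here $18\mid L^2$, $(u_1,v_1)=(m,1)$ and $y_0=m$. By Theorem \ref{thm:one}, the class $B_1^*$ is reducible for both orderings of $A_1,B_1$.

For $L^2=18$ this can be seen directly. We have $B_1^*=2L-4A_1-7B_1$, of degree $36$ with respect to $L$. If $\eta=1$, the vector $\frac13(L-2\theta)$ is short. It gives an effective root of degree $6$ whose product with $B_1^*$ is $-2$. If $\eta=-1$, the vector $\frac13(4L-7\theta)$ is short. It gives an effective root of degree $24$ whose product with $B_1^*$ is $-1$. In either case an irreducible $B_1^*$ would be a component of a divisor of smaller degree.

This corrects the assertion in \cite[Section 3.2.2]{RS3} that one of the two orderings always works. The argument there omits the solutions of $u^2-nv^2=1$ with $v$ odd. The main theorem of \cite{RS3} is not affected.

\end{document}
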